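\documentclass{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{exam}{Example}[section]
\newtheorem{question}{Question}[section]

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{\large\bf POLYNOMIAL VALUES, THE TRIANGLE INEQUALITY\\
AND UNKNOTTING NUMBERS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof, from the definition of the polynomial $Q$, of
Stoimenow's theorem that
$Q_K\bigl(\frac{\sqrt5-1}{2}\bigr)=-(-\sqrt5)^k$ implies $u(K)>k$.
It applies the triangle inequality to a state sum, and needs neither
the Jones--Rong evaluation nor normal forms of matrices. We also
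derive his criterion for unknotting number~3 from a $2\times2$
determinant.
\end{abstract}

\section{Introduction}

The unknotting number $u(K)$ counts how many crossing changes are needed
to make a knot $K$ trivial. Traczyk \cite{Tr} discovered that the sign
of a special value of the Jones polynomial restricts these changes.
Following him, Stoimenow \cite[Theorem 4.1]{St} proved that the value
$\rho(K)=Q_K\bigl(\frac{\sqrt5-1}{2}\bigr)$ of the
Brandt--Lickorish--Millett--Ho polynomial satisfies
\begin{equation}\label{main}
\rho(K)=-(-\sqrt5)^k\quad\Longrightarrow\quad u(K)>k\,.
\end{equation}
This gave, among other results, $u(8_{16})=2$ and $u(9_{49})=3$.

His proof rests on the theorem of Jones \cite{J2} and Rong \cite{Ro}
that $\rho=\pm\sqrt5^{\,r}$, where $r$ is the dimension of the first
mod~$5$ homology of the double branched cover. Recently Jost and Lewark
\cite[Theorem 1.2]{JL} obtained an obstruction for every odd prime.
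For the prime $5$ it yields \eqref{main} when combined with Rong's
formula for the sign of $\rho$. Both routes first evaluate $\rho$, and
then work out how the answer can change at a crossing.

Here we replace these two steps by one estimate: if $L$ and $L'$ differ
by a crossing change, then
\begin{equation}\label{key}
\bigl|\sqrt5\,\rho(L)+\rho(L')\bigr|\,\le\,4\,|\rho(L')|\,.
\end{equation}
It holds because $\sqrt5\,\rho(L)+\rho(L')$ is a sum of four terms,
none larger in modulus than $\rho(L')$. No form is diagonalized, no
rank is followed along the unknotting sequence, and the crossing change
is not divided into cases. The three arguments compare as follows.
\begin{center}
\begin{tabular}{c||l|l}
proof & input on $\rho$ & treatment of a crossing change\\ \hline\hline
\cite{St} & Jones--Rong evaluation & list of the possible ratios\\
\cite{JL} & the same, with Rong's sign & two normal forms of Seifert
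matrices\\
below & state sum, left unevaluated & triangle inequality
\end{tabular}
\end{center}

The state sum is known, but we verify it in \S\ref{S3}, so that
\S\S\ref{S2}--\ref{S4} contain the whole proof of \eqref{main}. The new
part is \S\ref{S4}. The independent \S\ref{S5} treats the second
criterion of \cite{St}.

\section{Preliminaries and notation}\label{S2}

The \emph{distance} $d(K,K')$ is the least number of crossing changes
taking $K$ to $K'$. Thus $u(K)$ is the distance to the unknot.

The polynomial $Q_L\in\bZ[z^{\pm1}]$ of \cite{BLM,Ho} is the invariant
of unoriented links with value $1$ on the unknot and
\begin{equation}\label{skein}
Q_{L_+}+Q_{L_-}=z\,(Q_{L_0}+Q_{L_\infty})\,.
\end{equation}
Here $L_\pm$ differ by a switch of one crossing, and $L_0,L_\infty$ are
its two smoothings. These rules determine the invariant also for any
fixed number $z\ne0$. Indeed, \eqref{skein} applied at a kink gives the
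values on unlinks, and every diagram can be switched to an unlink
diagram, so one can use induction on the number of crossings.

From now on $\zeta=e^{2\pi i/5}$,
$z=\zeta+\zeta^{-1}=\frac{\sqrt5-1}{2}$, and $\rho(L)$ is the real
number $Q_L(z)$. Sums over $y$ run through the field $\bZ_5$. For
$m\in\bZ_5$ let $\delta(m)$ be $1$ if $m=0$, and $0$ otherwise. Then
$\sum_y\zeta^{my}=5\,\delta(m)$. As the non-zero squares in $\bZ_5$
are $\pm1$, we also have
\begin{equation}\label{gauss}
\sum_y\zeta^{\pm y^2}=1+2z=\sqrt5\,,\qquad
\sum_y\zeta^{\pm 2y^2}=1+2(-1-z)=-\sqrt5\,.
\end{equation}
For a function $f:X\to\bZ_5$ on a finite set, write
$S(f)=\sum_{x\in X}\zeta^{f(x)}$.

\section{The state sum}\label{S3}

We begin with Jones' five-state model for $\rho$ \cite{J1,J2}; see also
\cite{GJ,KMM} and the survey \cite{Ha}.

Shade the regions of a link diagram $D$ like a checkerboard, with the
unbounded region white. Let $\chi$ be the sum of the Euler
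characteristics of the open black regions. (For connected $D$ this is
just their number.) A \emph{state} $x$ labels each black region by an
element of $\bZ_5$, so the states form a vector space $X$.

At a crossing $c$, put $\eps_c=1$ if the overstrand, turned
counterclockwise, first sweeps the black corners, and $\eps_c=-1$
otherwise. Let $t_c(x)$ be the difference, in a fixed order, of the
labels at the two black corners. The Goeritz form of $D$ modulo $5$ is
$q_D=\sum_c\eps_c\,t_c^2$.

\begin{prop}[Jones]\label{state}
If $D$ is a diagram of $L$, then $\rho(L)=5^{-(\chi+1)/2}\,S(q_D)$.
\end{prop}

\begin{proof}
In the expression on the right, a crossing contributes the weight
$\zeta^{\pm t^2}$, and a black disc labelled $y$ contributes
$\frac1{\sqrt5}\sum_y$. Joining two black regions (possibly equal) with
labels $a,b$ by a band forces $a=b$ and lowers $\chi$ by $1$. So a band
contributes the weight $\sqrt5\,\delta(a-b)$.

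The circle has value $1$. One smoothing of a crossing separates its
black corners and the other joins them by a band. Hence \eqref{skein}
follows from
\[
\zeta^{t^2}+\zeta^{-t^2}=z\,\bigl(1+\sqrt5\,\delta(t)\bigr)\,,
\]
which reads $z=z$ for $t\ne0$, and $2=z(1+\sqrt5)$ for $t=0$. It
remains to check the Reidemeister moves.

I. The crossing of a white loop has $t=0$, and so weight $1$. A black
loop contributes $\frac1{\sqrt5}\sum_y\zeta^{\pm(y-a)^2}=1$.

II. The weights at the two crossings of a white bigon cancel. A black
bigon contributes
\[
\frac1{\sqrt5}\sum_y\zeta^{(y-a)^2-(y-b)^2}=\sqrt5\,\delta(a-b)\,,
\]
the weight of the band which replaces it.

III. On one side of the move the central triangle is black. Let $y$ be
its label, and $a,b,c$ the labels across its vertices. The triangle is
not alternating, so we may take the signs at these vertices to be
$\eps,\eps,-\eps$. On the other side the triangle is white, and the same
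three crossings join the pairs $(b,c)$, $(a,c)$, $(a,b)$, with signs
$-\eps,-\eps,\eps$. Now
\[
(y-a)^2+(y-b)^2-(y-c)^2=(y-a-b+c)^2-(b-c)^2-(a-c)^2+(a-b)^2\,,
\]
and $\frac1{\sqrt5}\sum_y\zeta^{\eps(y-a-b+c)^2}=1$. So the two sides
agree.
\end{proof}

\section{The $Q$ polynomial and crossing changes}\label{S4}

We shall not evaluate $S(q_D)$. It is enough to know that a linear term
cannot make such a sum larger. This is a standard fact, proved by the
usual squaring of a Gauss sum.

\begin{lemma}\label{lin}
Let $q$ be a quadratic form and $\ell$ a linear form on a finite
$\bZ_5$-vector space $X$. Then $|S(q+\ell)|\le|S(q)|$.
\end{lemma}

\begin{proof}
Let $\beta(x,h)=q(x+h)-q(x)-q(h)$ be the bilinear form of $q$, and
$R=\{h:\beta(\cdot,h)=0\}$. For $h\in R$ we have
$q(h)=\beta(h,h)/2=0$. Therefore
\begin{equation}\label{square}
|S(q+\ell)|^2=\sum_{h\in X}\zeta^{q(h)+\ell(h)}\sum_{x\in X}
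\zeta^{\beta(x,h)}=|X|\sum_{h\in R}\zeta^{\ell(h)}\,,
\end{equation}
and this is largest for $\ell=0$.
\end{proof}

\begin{prop}\label{ineq}
If the links $L$ and $L'$ differ by a crossing change, then
\eqref{key} holds.
\end{prop}

\begin{proof}
Take diagrams of $L$ and $L'$ differing at one crossing. They have the
same $X$ and $\chi$, and their forms satisfy $q=q'+2\eps t^2$, with $t$
linear and $\eps=\pm1$. By \eqref{gauss},
\[
-\sqrt5\,\zeta^{2\eps t^2}=\sum_y\zeta^{2\eps t^2-2\eps(y-t)^2}
=\sum_y\zeta^{-2\eps y^2}\,\zeta^{4\eps yt}\,.
\]
Multiply by $\zeta^{q'}$ and sum over the states:
\[
-\sqrt5\,S(q)=S(q')+\sum_{y\ne0}\zeta^{-2\eps y^2}\,S(q'+4\eps yt)\,.
\]
By Lemma \ref{lin}, each of the last four terms has modulus at most
$|S(q')|$. Now apply Proposition \ref{state}.
\end{proof}

Iterating the estimate gives Stoimenow's theorem, together with its
version for distance.

\begin{theorem}\label{thQ}
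If $d(K,K')\le k$, then $\rho(K)=\theta\,(-\sqrt5)^k\rho(K')$ for some
$\theta\in\bigl[-\frac35,1\bigr]$. In particular, a knot with
$Q_K\bigl(\frac{\sqrt5-1}{2}\bigr)=-(-\sqrt5)^k$ has $u(K)>k$.
\end{theorem}

\begin{proof}
For one crossing change, \eqref{key} says that
$\rho(L)=-\sqrt5\,\theta\,\rho(L')$ for a real $\theta$ with
$|1-5\theta|\le4$, that is, $\theta\in\bigl[-\frac35,1\bigr]$. The same
is true for $L=L'$, with $\theta=-1/\sqrt5$. Pass from $K$ to $K'$ in
exactly $k$ steps of these two kinds. The interval
$\bigl[-\frac35,1\bigr]$ is closed under multiplication, which proves
the first claim. It does not contain $-1$, so taking for $K'$ the
unknot proves the second.
\end{proof}

\begin{remark}
The list of ratios used in \cite{St} can be recovered afterwards.
By \eqref{square} with $\ell=0$, the number $\rho^2$ is an integer
power of $5$. Then \eqref{key}, applied in both directions, leaves only
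$\rho(L)/\rho(L')\in\{\pm1,-5^{\pm1/2}\}$.
\end{remark}

\section{The Seifert matrix, and unknotting number 3}\label{S5}

The second criterion is \cite[Theorem 5.2]{St}. We prove it in the more
general form of the remark that follows it there. Stoimenow's proof
uses the linking form and Murasugi's congruence between determinant and
signature. Borodzik and Friedl \cite{BF} derive the criterion from the
Blanchfield form, and a related $2\times2$ matrix occurs in the work of
Owens \cite{Ow}. We keep Stoimenow's final step, reduction modulo a
prime $p\equiv3\pmod 4$, but reach it by computing a determinant.

Recall that a symmetrized Seifert matrix $M$ of a knot has even diagonal
and odd determinant. The signature $\sigma$ and the determinant of the
knot are the signature of $M$ and $|\det M|$.

\begin{theorem}\label{th3}
Suppose that $\sigma(K)-\sigma(K')=4$ and $\det(K)\det(K')=m^2$, where
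the integer $m$ has no prime divisor $p\equiv3\pmod4$. Then
$d(K,K')>2$. In particular $u(K)>2$ if this holds with $K'$ the unknot.
\end{theorem}

\begin{proof}
Suppose at most two crossing changes suffice. As usual, we can make
them in a single diagram of $K'$. Let $M$ come from Seifert's algorithm
on this diagram. Switching a crossing puts a full twist into its band.
This adds $\pm2vv^T$ to $M$, where the integer vector $v$ counts, with
signs, the passages of the basis cycles through the band.

Such an addition changes the signature by $0$ or $\pm2$, with the same
sign. So there are exactly two changes, $K$ has the matrix
$M+2vv^T+2ww^T$, and each addition removes one negative eigenvalue.
Let $e,e_v,e_w,e_{vw}$ be the determinants of $M$, $M+2vv^T$, $M+2ww^T$
and $M+2vv^T+2ww^T$. Then $e\,e_v<0$ and $e\,e_{vw}=m^2$.

Let $A=eM^{-1}$, a symmetric integer matrix. The identity
$\det(M+2WW^T)=e\det(I+2W^TM^{-1}W)$, applied to $W=v$, $W=w$ and
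$W=(v\ w)$, gives
\begin{equation}\label{det}
e_v=e+2v^TAv\,,\qquad m^2=e_ve_w-(2v^TAw)^2\,.
\end{equation}
The number $e\,v^TAv=(Av)^TM(Av)$ is even and $e$ is odd, so
$e_v\equiv e\pmod4$. By hypothesis $|e|\equiv1\pmod4$. As $e_v$ has the
opposite sign, $|e_v|\equiv3\pmod4$, and some prime $p\equiv3\pmod4$
divides $e_v$. By \eqref{det}, $p$ divides $m^2+(2v^TAw)^2$. Since $-1$
is not a square modulo $p$, it follows that $p\mid m$, a contradiction.
\end{proof}

\section{Applications}

The unknotting numbers deduced from the two criteria in \cite{St}
follow as they do there. For instance, $\rho(8_{16})=\sqrt5$ excludes
$u\le1$, and $\rho(9_{49})=\rho(10_{103})=-5$ excludes $u\le2$. One of
Stoimenow's examples can be checked directly from the state sum.

\begin{exam}
The knot $5_1$ has a diagram with two black discs, joined by five
crossings of the same sign. So $q_D=0$ and
$\rho(5_1)=5^{-3/2}\cdot25=\sqrt5$. The alternating diagram of $4_1$ has
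three black discs, and modulo $5$
\[
\pm q_D=2(a-b)^2+(a-c)^2+(b-c)^2=-2(a+b-2c)^2\,.
\]
Hence $\rho(4_1)=5^{-2}\cdot25\cdot(-\sqrt5)=-\sqrt5$. As $Q$ is
multiplicative under connected sum \cite{BLM}, we get
$\rho(4_1\#5_1)=-5$. Three crossing changes unknot $4_1\#5_1$, and by
Theorem \ref{thQ} two do not.
\end{exam}

\section{A problem}

The estimate \eqref{key} involves only $Q$, but the four sums occurring
in its proof are defined by means of states.

\begin{question}
Can \eqref{key} be proved directly by an induction using the skein
relation \eqref{skein}?
\end{question}

\end{document}
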